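# Stretched Gaussian Fronts and Critical Exponent Bounds for Dynamical Delocalization in the Quantum Anderson Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavepacket spreading in the polychromatically perturbed one-dimensional Anderson map is studied analytically. For any number $M$ of frequencies and any perturbation strength, we prove that a single moment of the wavepacket controls its entire front. At a self-similar critical point with diffusion exponent $\alpha$, this gives a stretched Gaussian bound with exponent $\beta=2/(2-\alpha)$, and no larger $\beta$ can hold up to the ballistic edge. As a consequence, a localization-length exponent $\nu$ that is independent of the disorder distribution must satisfy $\nu\ge3/2$ if the fourth moment scales, and $\nu\ge2$ if all moments do. These bounds do not depend on $M$, so the reported exponents cannot be both asymptotic and universal.

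## I. Introduction and Models

A quantum particle in a one-dimensional disordered lattice is localized, whereas in three or more dimensions it can undergo a localization-delocalization transition (LDT). Kicked rotors offer another route to this transition, because $M$ incommensurate modulation frequencies act as $M$ additional dimensions [1]. The case $M=2$ has been realized with cold atoms [2].

Yamada, Matsui and Ikeda [3] found a similar transition numerically in the Anderson map (AM) for $M\ge2$. At the critical strength $\epsilon_c$ the wavepacket is self-similar, and its mean square displacement (MSD) grows as $t^\alpha$ with $\alpha\simeq2/(M+1)$. Its tail is a stretched Gaussian with $\beta\simeq2/(2-\alpha)$. The exponent $\nu$ falls below $1/2$ for $M\ge7$, while respecting the Harris bound $2/(M+1)$. Later studies covered wider parameter ranges and continuous time [4–6].

The theory behind these observations is approximate. The relation between $\alpha$ and $\beta$ comes from a memory-function argument [7] and, for the rotor with $M=2$, from self-consistent theory [8]. Rigorous work on quasi-periodic driving has treated weak perturbations that decay in space [9]. For static random operators, sufficiently slow growth of moments is known to imply localization [10], but that method uses a time-independent Hamiltonian.

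This raises a question. *Which relations among $\alpha$, $\beta$ and $\nu$ follow from the unitary dynamics itself?* We consider the AM
$$
u_t=K\,e^{-if(t)V},\qquad K=e^{-iJ(S+S^\dagger)},\qquad
f(t)=1+\frac{\epsilon}{\sqrt M}\sum_{k=1}^M\cos\omega_kt .
\tag{1}
$$
Here $S$ is the lattice shift and $J=\Delta/\hbar\neq0$. The potentials $V(n)$, in units of $\hbar/\Delta$, are independent with a common law $\mu$, which is uniform on $[-W,W]$ in Ref. [3]. We write $U(t,s)=u_{t-1}\cdots u_s$, $X$ for the position operator, $1_A$ for the projection onto a set $A$ of sites, and $\mathbb E$ for the disorder average.

The operator orderings in Refs. [3,5] differ from Eq. (1) by conjugation with a fixed power of $K$. Its kernel decays faster than exponentially, so by Minkowski's inequality none of the exponents below is affected.

Since $\|e^{\pm X}Ke^{\mp X}\|\le e^{v}$ with $v=2|J|\sinh1$, every potential obeys the light-cone bounds
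$$
\|1_{|n-y|>R}\,U(s+t,s)\delta_y\|\le2e^{vt-R},\qquad
\|1_{n>a+d}\,u_t\,1_{n\le a}\|\le e^{v-d}.
\tag{2}
$$

## II. Shape of the Wavepacket at the Localization-Delocalization Transition

### A. Exact results

The averaged distribution of a wavepacket released at time $s$ is
$$P_s(n,t)=\mathbb E\,|\langle n|U(s+t,s)|0\rangle|^2 .$$
Its moments about the initial site are $m_p(t)=\sum_n|n|^pP_0(n,t)$. We also use the envelopes
$$
\bar m_p(t)=\sup_{s\ge0,\ t'\le t}\ \sum_n|n|^pP_s(n,t'),\qquad
\mathcal P(R,t)=\sup_{s\ge0,\ t'\le t}\ \sum_{|n|>R}P_s(n,t').
$$
For incommensurate frequencies, the supremum over $s$ is a supremum over the initial phases of the perturbation.

A quantity is called *negligible* if it decays faster than every power of $t$. Define the moment exponents and the *front exponent* (cf. Ref. [11]) by
$$
\sigma(p)=\limsup_{t\to\infty}\frac{\ln\bar m_p(t)}{\ln t},\qquad
b=\inf\{c>0:\ \mathcal P(t^c,t)\text{ is negligible}\}.
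$$
Equation (2) gives $b\le1$.

**Theorem 1.** *Let $f$ be any real sequence and $\mu$ any law.*

*(a) For every $p>1$,*
$$
(p-1)\,b\le\sigma(p)\le p\,b .
\tag{3}
$$

*(b) If $b<r\le1$ and $\delta>0$, then for all large $t$,*
$$
\mathcal P(t^r,t)\le\exp\!\left(-t^{\frac{r-b}{1-b}-\delta}\right).
\tag{4}
$$

*(c) If $f$ is bounded, there is a constant $C$ such that $\mathcal P(R,t)\ge R^{-CR}$ for all large $R\le|J|t$. At $R=|J|t$ this holds for the tail of $P_0(\cdot,t)$ itself.*

The first inequality in Eq. (3) is the essential one. From one moment, Markov's inequality yields only a power-law tail. Here the MSD alone gives $b\le\sigma(2)$, so subdiffusion already implies the stretched exponential bound (4).

**Corollary.** *Let $f$ be bounded, and suppose that $\sigma(p)=p\alpha/2$ for arbitrarily large $p$, with $0<\alpha<2$. Then $b=\alpha/2$. For $R=t^r$ with $\alpha/2<r\le1$, any $\delta>0$ and large $t$,*
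$$
\mathcal P(R,t)\le\exp\!\left[-t^{-\delta}\Big(\frac{R}{t^{\alpha/2}}\Big)^{\beta}\right],
\qquad \beta=\frac{2}{2-\alpha}.
\tag{5}
$$
*No bound of this form with a larger $\beta$ holds for all small $\delta$ up to $R=|J|t$.*

Indeed, $p\to\infty$ in Eq. (3) gives $b=\alpha/2$, and Eq. (4) then becomes Eq. (5). At $R=|J|t$, a larger $\beta$ would give a tail below $\exp(-t^{1+\delta'})$ for some $\delta'>0$, contrary to (c).

### B. Evolution confined to an interval

For an interval $I$, let
$$U_I(t,s)=1_Iu_{t-1}1_I\cdots 1_Iu_s1_I$$
be the evolution with absorption outside $I$. Both $U_I$ and the exit operator $1_{I^c}u_tU_I(t,s)$ depend only on the potential in $I$.

**Lemma.** *Suppose $[y-w,y+w]\subset I$. Then*
$$
\|(U-U_I)(s+q,s)\delta_y\|\quad(q\le T),\qquad
\|1_{I^c}u_{s+q}U_I(s+q,s)\delta_y\|\quad(q<T)
$$
*both have mean square at most $T^2\mathcal P(w,T)$.*

*Proof.* Put $\psi_q=U(s+q,s)\delta_y$ and $e_q=\psi_q-U_I(s+q,s)\delta_y$. Then
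$$e_{q+1}=1_{I^c}\psi_{q+1}+1_Iu_{s+q}e_q,$$
and the exit vector equals $1_{I^c}\psi_{q+1}-1_{I^c}u_{s+q}e_q$. Both norms are therefore at most $\sum_{q'=1}^{T}\|1_{I^c}\psi_{q'}\|$. The claim follows from the Cauchy–Schwarz inequality and translation invariance of the disorder. ∎

### C. One moment controls the front

We prove Theorem 1(a). For $c>b$, split the moment at $|n|=t^c$ and at $|n|=(v+1)t$. By Eq. (2), $\bar m_p(t)\le t^{cp}+O(1)$, which gives $\sigma(p)\le pb$.

For the other inequality, suppose that $(p-1)b>\sigma(p)$. We show that the front then lies inside $t^{b'}$ for some $b'<b$, which is a contradiction. The moment bound supplies many independent windows that slow the wavepacket, and their effects multiply.

*Scales.* Choose $0<b_1<b$ and $\sigma'$ with $\sigma(p)<\sigma'<(p-1)b_1$, and put
$$\kappa=\min\{2(b-b_1),\ (p-1)b_1-\sigma'\}>0 .$$
For small $\delta>0$ and large $t$, set
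$$
T=\lceil t^{1/(1+\kappa/4)}\rceil,\quad N=\lceil T^{\kappa/4}\rceil,\quad
\ell=\lceil T^{b_1}\rceil,\quad w=\ell\lceil T^{b-b_1+\delta}\rceil,\quad k=\lceil T^\delta\rceil .
$$
Since $NT\ge t$, any propagator of duration at most $t$ factors as $U_N\cdots U_1$, with each factor of duration at most $T$. All estimates below are uniform in the starting time and the duration.

*Local approximation.* Let $Y$ project onto $|y|\le Nw$. Define a matrix $A_j$ column by column. For $|y|\le Nw$, its column $y$ is the evolution of $\delta_y$ over the $j$th time block, confined to $[y-w,y+w]$. Its other columns vanish. Thus $A_j$ has range at most $w$.

Using the Hilbert–Schmidt norm and the Lemma,
$$
\mathbb E\|A_j-U_jY\|^2\le(2Nw+1)\,T^2\,\mathcal P(w,T).
\tag{6}
$$
This is negligible because $w\ge T^{b+\delta}$.

Fix $q\ge2$. Outside an event of negligible probability, all these norms are at most $t^{-q}$, and in particular $\|A_j\|\le1+1/N$. The vector $A_{j-1}\cdots A_1\delta_0$ is supported in $|y|\le Nw$, so telescoping gives
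$$
\|U_N\cdots U_1\delta_0-A_N\cdots A_1\delta_0\|\le eN\,t^{-q}.
\tag{7}
$$

*A commutator estimate.* Divide the lattice into blocks $(m\ell,(m+1)\ell]$. For $i=1,\dots,k$, put $c_i=6wi$. Let $g_i(n)$ be the staircase that equals $1$ for $n\le c_i$ and rises by $\ell/w$ on each following block until it reaches $2$.

The diagonal blocks of $[g_i,U_j]$ vanish. The two adjacent block diagonals each have norm at most $\ell/w$. All remaining entries connect sites more than $\ell$ apart. Since $g_i$ is monotone with total rise $1$,
$$\sum_n|g_i(n+d)-g_i(n)|^2\le|d| .$$
The remaining entries therefore have mean squared Hilbert–Schmidt norm at most $\ell^{1-p}\bar m_p(T)$. Hence
$$
\mathbb E\|[g_i,U_j]\|^2\le8(\ell/w)^2+2\ell^{1-p}\bar m_p(T)\le10\,T^{-\kappa}.
$$
Now $[g_i,A_j]=[g_i,U_j]Y+[g_i,A_j-U_jY]$, so Eq. (6) gives
$$
\mathbb E\|[g_i,A_j]\|^2\le CT^{-\kappa}.
\tag{8}
$$

*Independent windows.* Call $i$ good if $\|[g_i,A_j]\|\le1/N$ for every $j\le N$. By Eq. (8), $i$ is bad with probability at most $CN^3T^{-\kappa}$, which is below $1/16$ for large $t$.

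The matrix $[g_i,A_j]$ is supported on $(c_i-w,c_i+2w)^2$. It depends only on the potential in $(c_i-2w,c_i+3w)$, so different windows are independent. At least half of them are good, except with probability at most $2^k16^{-k/2}=2^{-k}$.

*Multiplying the weights.* Let $G=\prod_{i\ \rm good}g_i$. Between two sites at distance at most $w$, at most one factor of $G$ changes. Therefore
$$
GA_jG^{-1}-A_j=\sum_{i\ \rm good}[g_i,A_j]\,g_i^{-1}.
$$
The summands act on mutually orthogonal subspaces, so the norm of the sum is at most $1/N$. It follows that $\|GA_jG^{-1}\|\le1+2/N$ and
$$\|GA_N\cdots A_1\delta_0\|\le e^2 .$$
Since $G(n)\ge2^{k/2}$ for $n>(6k+1)w$, the part of $A_N\cdots A_1\delta_0$ in that region has norm at most $e^22^{-k/2}$. The left tail is treated by reflection.

As $q$ in Eq. (7) is arbitrary, $\mathcal P((6k+1)w,t)$ is negligible. However,
$$(6k+1)w\le Ct^{(b+2\delta)/(1+\kappa/4)},$$
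and the exponent on the right is smaller than $b$ for small $\delta$. This contradicts the definition of $b$. ∎

### D. The stretched Gaussian tail

We prove Theorem 1(b) by decomposing the amplitude according to first passages. The strategy is that of chaining arguments for anomalous classical diffusion [12]. There is no Markov property here, so we chain operators instead of probabilities.

Choose $c\in(b,r)$ and $0<\delta<r-c$. Put
$$
\tau=\frac{1-r+\delta}{1-c}\in(0,1),\quad T=\lfloor t^\tau\rfloor,\quad
w=\lceil T^c\rceil,\quad k=\lfloor t^r/w\rfloor,\quad B=\lceil t/T\rceil .
$$
Then $B\asymp t^{1-\tau}$ and $k\asymp t^{\delta}B$. Fix a starting time $s$ and a final time $s_f\le s+t$.

*Good cells.* Let
$$C_i=((i-1)w,\,iw],\qquad I_i=C_{i-1}\cup C_i\cup C_{i+1}.$$
Call cell $i$ good if
$$
\|1_{I_i^c}\,u_{s'+q}\,U_{I_i}(s'+q,s')\,1_{C_i}\|\le t^{-5}
\quad\text{for all } s\le s'\le s+t,\ \ 0\le q<T .
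$$
By the Lemma, a cell is bad with probability
$$\pi\le t^{10}(t+1)\,wT^3\,\mathcal P(w,T),$$
which is negligible.

Cells whose indices agree modulo $3$ are independent. The probability that at least $3B$ of the cells $0,\dots,k-1$ are bad is therefore at most $3(k\pi)^B\le3e^{-B}$. Assume from now on that fewer than $3B$ are bad.

*First-passage expansion.* Let $H_i=(-\infty,(i+1)w]$. Duhamel's formula gives
$$
U(s_f,s')1_{C_i}=U_{H_i}(s_f,s')1_{C_i}
+\sum_{s''=s'+1}^{s_f}\ \sum_{i'\ge i+2}U(s_f,s'')\,Q(i',s'';i,s'),
$$
where
$$Q(i',s'';i,s')=1_{C_{i'}}\,u_{s''-1}\,U_{H_i}(s''-1,s')\,1_{C_i}.$$
For $i<k$, the first term vanishes on $n>kw$. We iterate from $(i,s')=(0,s)$ until the cell index reaches or exceeds $k$, and bound the remaining propagator by $1$. This yields
$$
\|1_{n>kw}U(s_f,s)\delta_0\|\le\sum_{\rm chains}\ \prod_{\rm steps}\|Q\| .
\tag{9}
$$

By Eq. (2), every step satisfies $\|Q\|\le e^{v-(i'-i-2)w}$.

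Call a step *regular* if it starts in a good cell and lasts at most $T$. For such a step, expand $U_{H_i}$ according to the first exit from $I_i$. This gives at most $T$ terms, each containing an exit operator of norm at most $t^{-5}$. Thus $\|Q\|\le t^{-4}$.

For regular steps we use the geometric mean of these two bounds. For large $t$ and a constant $C_0$, the sums over one step satisfy
$$
\sum_{s'',i'}e^{i'-i}\|Q\|\le C_0t,\qquad
\sum_{\rm regular}e^{i'-i}\|Q\|\le C_0/t\le\tfrac14 .
\tag{10}
$$

*Summing the chains.* A chain has at most $B$ steps longer than $T$, and it visits each cell at most once. It therefore has at most $4B$ irregular steps.

Give every step the weight $e^{i'-i}$, and every irregular step the further weight $(4C_0t)^{-1}$. The product of the weights along a chain is at least $e^k(4C_0t)^{-4B}$. By Eq. (10), the weighted sum over any one step is at most $1/2$. Summing over the number of steps in Eq. (9) gives
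$$
\|1_{n>kw}U(s_f,s)\delta_0\|\le e^{-k}(4C_0t)^{4B}\le e^{-k/2}
$$
for large $t$.

Adding the left tail, we obtain $\mathcal P(t^r,t)\le6e^{-B}+2e^{-k}$. Finally,
$$1-\tau=\frac{r-c-\delta}{1-c}\longrightarrow\frac{r-b}{1-b}\qquad(c\downarrow b,\ \delta\downarrow0),$$
which proves Eq. (4). ∎

### E. The lower bound

We prove Theorem 1(c). Choose $V_0$ such that $\mu([V_0-a,V_0+a])\ge c\,a$ for all small $a$, with some $c>0$. By differentiation of measures, $\mu$-almost every point has this property.

Put $t'=\lceil R/|J|\rceil\le t$ and $L=\lceil(v+1)t'\rceil$. Consider the event
$$|V(n)-V_0|\le\frac{1}{10\,t'(1+\sup|f|)}\qquad\text{for all }|n|\le L .$$
Its probability is at least $R^{-CR}$.

The constant potential $V_0$ produces free motion up to a phase. By Duhamel's formula and Eq. (2), on this event the true state at time $t'$ differs from that free state by at most $1/10+4t'e^{-t'}$ in norm.

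For free motion, $X/t'$ converges in law to $2J\sin\varphi$ with $\varphi$ uniform. The free probability of $|n|>|J|t'$ thus tends to $2/3$. On the event, the true probability exceeds $1/4$ for large $R$. ∎

### F. Comparison with the phenomenological relation

The exponent in Eq. (5) is the one proposed in Ref. [7]. It has the same form as Fisher's relation for polymers [13]. With the observed $\alpha=2/(M+1)$, it gives $\beta=(M+1)/M$, as found numerically in Ref. [3]. No master equation is needed. The only input is self-similar growth of the moments, uniformly in the initial phases.

The same theorem covers both sides of the transition. If all moments scale diffusively, it gives the Gaussian value $\beta=2$.

On the localized side, saturation of the MSD is the only hypothesis needed. The second moment of $P_s(\cdot,t)$ is the squared norm of $[X,U(s+t,s)]$ in the trace per site. Writing $U(s+t,s)=U(s+t,0)U(s,0)^\dagger$ shows that $\bar m_2\le4\sup_tm_2(t)$. A bounded MSD therefore implies $b=0$. Every moment then grows more slowly than any power, and parts (b) and (c) match:
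$$-\ln\mathcal P(t^r,t)=t^{\,r+o(1)},\qquad 0<r<1 .$$

## III. Finite-Time Scaling near the Transition

The map is often compared with a disordered lattice of dimension $M+1$. Its random variables, however, are indexed by one coordinate. Up to time $t$, the wavepacket samples at most $t^{b+o(1)}$ of them, whatever the value of $M$. This limits how quickly it can detect a change in the disorder.

We use the change-of-measure idea of Chayes, Chayes, Fisher and Spencer [14], which underlies rigorous versions of the Harris criterion [15]. Theorem 1 supplies the locality that this idea requires. For a second law $\rho$, let
$$\chi=\int\Big(\frac{d\rho}{d\mu}-1\Big)^2d\mu .$$

**Theorem 2.** *Fix $f$ and $\mu$, with front exponent $b$, and let $c>b$. There is a constant $C$ such that, for every $\rho$ and every $t\ge1$ with $\chi t^c\le1$,*
$$
|m_2^\rho(t)-m_2^\mu(t)|\le C(\chi t^c)^{1/2}\big(1+m_4^\mu(t)\big)^{1/2}+C/t .
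\tag{11}
$$

*Proof.* Let $I=[-\lceil t^c\rceil,\lceil t^c\rceil]$. Put $\psi=U(t,0)\delta_0$, $\psi_I=U_I(t,0)\delta_0$ and $\Phi=\|X\psi_I\|^2$. Duhamel's formula gives
$$
\|\psi-\psi_I\|\le D:=\sum_{q<t}\|1_{I^c}u_qU_I(q,0)\delta_0\| .
$$
Both $D$ and $\Phi$ depend only on the potential in $I$. By the Lemma, $\mathbb E_\mu D^2$ is negligible.

The likelihood ratio $Z=\prod_{n\in I}(d\rho/d\mu)(V(n))$ satisfies
$$\mathbb E_\mu(Z-1)^2=(1+\chi)^{|I|}-1\le C\chi t^c .$$
Hence $\mathbb E_\rho D=\mathbb E_\mu ZD$ is also negligible, uniformly in $\rho$.

The light-cone bound applies to both $\psi$ and $\psi_I$. It gives
$$\big|\,\|X^j\psi\|^2-\|X^j\psi_I\|^2\big|\le Ct^{2j}D,\qquad j=1,2 .$$
Up to negligible errors, we therefore have
$$m_2^\rho-m_2^\mu=\mathbb E_\mu(Z-1)\Phi,\qquad
\mathbb E_\mu\Phi^2\le\mathbb E_\mu\|X^2\psi_I\|^2=m_4^\mu .$$
The Cauchy–Schwarz inequality completes the proof. ∎

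We say that a parameter point is *critical to order $p\ge4$* if, for some $\alpha>0$ and all large $t$,
$$
m_2(t)\ge c_0t^\alpha,\qquad \bar m_p(t)\le C_pt^{p\alpha/2}.
\tag{12}
$$
For $p=4$, this corresponds to the plateau of the non-Gaussian parameter seen in Ref. [3], assumed uniform in the initial phases.

At such a point $m_4\le Ct^{2\alpha}$, and Eq. (3) gives $b\le p\alpha/[2(p-1)]$. Apply Eq. (11) at $t=\lfloor(a/\chi)^{1/c}\rfloor$, with $a$ a small constant. For small $\chi$, this gives $m_2^\rho(t)\ge c_0t^\alpha/2$.

Define the localization length from the saturated MSD, $\xi=\sup_t\sqrt{m_2(t)}$. Then, for every $\gamma<1-1/p$ and all sufficiently small $\chi$,
$$
\xi(\rho)\ge c_\gamma\,\chi^{-\gamma}.
\tag{13}
$$

## IV. Bounds on the Critical Exponent of the Transition

Define the critical strength by
$$\epsilon_c(\mu)=\inf\{\epsilon>0:\ \xi(\mu,\epsilon)=\infty\}.$$
We say that a family of laws $\mu_\lambda$, $0\le\lambda\le1$, *scales to order $p$ with exponent $\nu>0$* if three conditions hold:

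1. The function $\epsilon_c(\lambda)=\epsilon_c(\mu_\lambda)$ is finite, positive and continuous.
2. For $0<\lambda<1$, Eq. (12) holds at $\epsilon_c(\lambda)$.
3. Just below the transition, $\xi\le A(\epsilon_c-\epsilon)^{-\nu}$. The constant $A$ and the width of this regime are locally uniform in $\lambda\in(0,1)$.

**Theorem 3.** *Fix any $M$, any frequencies and any $J\neq0$.*

*(a) Suppose that $\mu_\lambda=(1-\lambda)\mu_0+\lambda\mu_1$ scales to order $p$ with exponent $\nu$, and that $\epsilon_c(\mu_0)\ne\epsilon_c(\mu_1)$. Then $\nu\ge2(1-1/p)$.*

*(b) There is a pair of finitely supported laws for which condition 1 forces $\epsilon_c(\mu_0)\ne\epsilon_c(\mu_1)$. Thus no exponent $\nu<2(1-1/p)$ can describe scaling to order $p$ for all bounded disorder laws.*

*(c) Suppose that the uniform laws on $[-W,W]$ scale to order $p$ on an interval of $W$, and that $\epsilon_c(W)$ decreases somewhere on that interval. Then $\nu\ge1-1/p$.*

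*Proof.* (a) Fix $\lambda\in(0,1)$. The densities of $\mu_0$ and $\mu_1$ with respect to $\mu_\lambda$ are bounded by $1/(1-\lambda)$ and $1/\lambda$. For $\mu=\mu_\lambda$ and $\rho=\mu_{\lambda'}$, this gives
$$\chi\le\frac{(\lambda'-\lambda)^2}{\lambda(1-\lambda)} .$$
Suppose $\lambda'$ is close to $\lambda$ and $\epsilon_c(\lambda')>\epsilon_c(\lambda)$. At $\epsilon=\epsilon_c(\lambda)$, Eq. (13) and condition 3 give
$$
\epsilon_c(\lambda')-\epsilon_c(\lambda)\le C\,|\lambda'-\lambda|^{2\gamma/\nu}.
\tag{14}
$$
The inequality is trivial when its left side is not positive.

If $\nu<2(1-1/p)$, choose $\gamma>\nu/2$. Then
$$\limsup_{\lambda'\to\lambda}\frac{\epsilon_c(\lambda')-\epsilon_c(\lambda)}{|\lambda'-\lambda|}\le0
\qquad\text{for every }\lambda\in(0,1).$$
For a continuous function, this condition from the right makes it nonincreasing, and the condition from the left makes it nondecreasing. Hence $\epsilon_c$ is constant, a contradiction.

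(b) Let $V(n)=a\,k_n$, where $a>0$ and the $k_n$ are independent integers with a fixed nondegenerate law of finite support. Call the resulting law $\rho_a$. The substitution
$$a\to a+2\pi,\qquad \epsilon\to\frac{a\,\epsilon}{a+2\pi}$$
changes $f(t)V(n)$ by exactly $2\pi k_n$, so it leaves every $u_t$ unchanged. Therefore
$$
\epsilon_c(\rho_{a+2\pi})=\frac{a}{a+2\pi}\,\epsilon_c(\rho_a).
\tag{15}
$$
The two values differ whenever they are finite and positive.

(c) Take $\mu$ uniform on $[-W,W]$ and $\rho$ uniform on $[-W',W']$, with $W'<W$. Then $\chi=W/W'-1$, and the argument leading to Eq. (14) gives
$$\epsilon_c(W')-\epsilon_c(W)\le C(W-W')^{\gamma/\nu}.$$
If $\nu<1-1/p$, choose $\gamma>\nu$. This forces $\epsilon_c(W)$ to be nondecreasing. ∎

The resulting bounds are independent of $M$:

| Moments assumed to scale | Exponent common to all bounded laws | Uniform laws only, with $\epsilon_c(W)$ decreasing |
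|---|---|---|
| up to the fourth | $\nu\ge3/2$ | $\nu\ge3/4$ |
| all | $\nu\ge2$ | $\nu\ge1$ |

Yamada and Ikeda report $\epsilon_c\propto1/W$ at strong disorder [4], which is the hypothesis of part (c). In that regime, values $\nu<1/2$ such as those of Ref. [3] cannot be asymptotic under fourth-moment scaling. This conclusion involves no other disorder law.

For $M=2$, the value $\nu\simeq1.48$ was reported in Ref. [5]. If all moments scale, neither this value nor the three-dimensional value $\nu\simeq1.59$ [16] can be a universal exponent of the AM.

These conclusions concern $t\to\infty$. The measured values may be effective exponents of a long crossover, or the scaling hypotheses may fail. One possible cause of failure is finite regions that are already delocalized in frequency space, as argued heuristically for interacting chains in Ref. [17].

## V. Conclusion

For an arbitrarily driven Anderson map, we proved that $\sigma(p)\ge(p-1)b$ and that the front exponent $b$ bounds the tail by a stretched Gaussian. These statements hold without any assumption on the frequencies or the perturbation strength. At a self-similar critical point they yield $\beta=2/(2-\alpha)$ as the optimal exponent of a bound valid up to the ballistic edge. They also replace the Harris bound $2/(M+1)$ by $\nu\ge2$ for any universal, fully self-similar transition.

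We have not proved that the transition exists, that $\alpha=2/(M+1)$, or how $\epsilon_c$ depends on $M$. At criticality, the tail estimate applies at distances exceeding the wavepacket width by a power of $t$. It loses an arbitrarily small power of $t$ in the exponent, and it is matched from below only at the ballistic edge. The proofs use the independence of the site potentials, so they do not cover the standard map.
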